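# Which Degree Constraints Are Tractable when Computing Spanning Trees? A Dichotomy for Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimum spanning trees in which every vertex must take its degree from a given set. Bojikian, Firbas, Ganian, Hoang and Szilágyi recently showed that, parameterized by treedepth, this problem is fixed-parameter tractable for degree upper bounds but W[1]-hard for two-element sets.

We determine the boundary between these two behaviors. For every family of degree sets closed under translation and truncation, the problem is fixed-parameter tractable if the family has an arithmetic property that we call *recurrence*. Otherwise it is not, assuming a non-uniform, almost-everywhere form of FPT ≠ W[1]. The algorithm rests on a general result: integer programs of bounded dual treedepth and bounded coefficients remain tractable when their variables range over recurrent sets instead of intervals. We obtain a corresponding classification for General Factor. Finally, we answer the main open question of the earlier work by showing that the weighted problem is W[1]-hard parameterized by the vertex cover number, and we prove that specified degrees are already W[1]-hard parameterized by the deletion distance to disjoint paths.

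## 1 Introduction

A minimum spanning tree is easy to compute, but restricting its degrees makes the task at least as hard as Hamiltonian Path. Following Bojikian, Firbas, Ganian, Hoang and Szilágyi [1, 2], we are given an edge-weighted graph $G$ and a set $D(v)$ of integers for every vertex $v$. We seek a cheapest spanning tree $T$ with $\deg_T(v)\in D(v)$ for all $v$. There are three standard variants:

1. Set of Degrees MST, where the sets are arbitrary;
2. Bounded Degree MST, where they have the form $\{1,\dots,d\}$;
3. Specified Degree MST, where they are singletons.

Without the requirement that the solution be a tree, the first variant becomes the classical General Factor problem. There, Cornuéjols [3] identified which sets are tractable: the problem is polynomial if no set skips two consecutive integers, and longer gaps lead to NP-hardness. On bounded treewidth, Marx, Sankar and Schepper [16] gave a fixed-parameter algorithm when each vertex forbids only a few degrees. That setting excludes general upper bounds and specified degrees.

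For spanning trees, the three variants behave alike under treewidth, pathwidth, cutwidth and clique-width [1], but treedepth separates them [2]. Under this parameter, the last two are fixed-parameter tractable, while the first is W[1]-hard even for sets of size two. The algorithm of [2] uses integer programs of bounded dual treedepth [14]. The theory of such programs [7, 11], including its recent extensions [13, 15], concerns variables that range over intervals. It does not directly cover even one forbidden value per variable, since the usual encoding needs a coefficient as large as the range. The same paper asked whether weighted Set of Degrees MST is fixed-parameter tractable w.r.t. the vertex cover number, and gave evidence for a positive answer.

**Contributions.** We classify degree constraints by their complexity under treedepth. A *constraint family* is a collection $\mathcal D$ of finite subsets of $\mathbb Z$, not all empty, that is closed under translation and under intersection with intervals. These operations correspond to fixing some edges at a vertex and to adding lower and upper bounds. We write $\mathcal D$-MST for Set of Degrees MST with all sets taken from $\mathcal D$.

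The classification depends on how a set looks from one of its own elements. For $x\in D$ and $\sigma\in\{1,-1\}$, we call
$$R=\{t\in\mathbb N_0 : x+\sigma t\in D\}$$
a *ray* of $D$, and we call $\max R$ its *length*.

> **Definition.** A collection of finite sets is *recurrent* if for every $m$ there is a $Q\ge m$ with the following property. For any $m$ rays of its members, each of length at least $Q$, there is an integer $t\ge1$ with $mt\le Q$ such that all these rays contain $t,2t,\dots,mt$.

Intervals are recurrent, and they remain so after imposing a parity condition and deleting a sparse set of values, such as the squares (Lemma 7). Two-element sets are not recurrent. Neither are the sets $\{0,1,3,5,\dots,2n+1\}$, although they satisfy the condition of Cornuéjols.

The lower bound uses the non-uniform, almost-everywhere form of FPT ≠ W[1]:

> **(H)** For every $c$ there is a $k$ such that, for all sufficiently large $n$, $k$-Clique on $n$-vertex graphs has no Boolean circuit of size $n^c$.

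**Theorem 1.** *Let $\mathcal D$ be a constraint family.*

*(a) If $\mathcal D$ is recurrent, then $\mathcal D$-MST is in FPT w.r.t. the treedepth of $G$.*

*(b) If $\mathcal D$ is not recurrent and (H) holds, then it is not, even on unweighted graphs.*

A single algorithm handles all recurrent families. Part (b) is a reduction from Clique whose gadgets are built from members of $\mathcal D$. We need (H) only because an arbitrary family may supply these gadgets at very few sizes, and in a way that is hard to compute. When they can be found efficiently we obtain ordinary W[1]-hardness, as in the following case.

**Corollary 2.** *Let $S$ be an infinite, eventually periodic set of positive integers. Consider the instances in which every vertex either has a specified degree or must have its degree in $S$, parameterized by treedepth. If $S$ arises from a periodic set by deleting finitely many elements, the problem is in FPT. Otherwise it is W[1]-hard.*

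Thus $\{1,3,4,5,\dots\}$ and $\{1,3,5,7,\dots\}$ are tractable, while $\{1,2,4,6,\dots\}$ is not. Theorem 1(a) comes from a result that is not specific to graphs.

**Theorem 3.** *Let the finite sets $D_1,\dots,D_N$ belong to a fixed recurrent collection. Then the problem*
$$\min\{w\cdot x : Ax=b,\ x_i\in D_i\text{ for all } i\in[N]\}$$
*is in FPT w.r.t. $\|A\|_\infty$ plus the dual treedepth of $A$.*

For intervals, this is the tractability result of Koutecký, Levin and Onn [14]. Its known proofs split the difference of two solutions into short vectors, any subset of which can be applied. Holes in the domains destroy this property. We follow the row-by-row induction of Knop, Pilipczuk and Wrochna [11], but maintain only that each short vector can be applied on its own. To combine such vectors, we arrange them in a sunflower. The petals do not interfere with each other, and recurrence tells us how many to take so that the core avoids all holes.

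The same tools classify General Factor.

**Theorem 4.** *Assume (H) and let $\mathcal D$ be a constraint family. General Factor with sets from $\mathcal D$ is in FPT w.r.t. treedepth if and only if $\mathcal D$ is recurrent or none of its members has a gap longer than one.*

We next answer the open question of [2] in the negative.

**Theorem 5.** *Set of Degrees MST is W[1]-hard w.r.t. the vertex cover number, even with polynomially bounded non-negative weights.*

The reduction uses quadratic costs to force several quantities to be equal, and uses the degree sets to refund exactly the unavoidable part of these costs. It also shows that the algorithm of Gutin et al. [10] for bipartite general factors has no weighted counterpart unless FPT = W[1].

Finally, hardness of Specified Degree MST was known for the deletion distance to pathwidth 4 [2]. We lower this to the best possible target class.

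**Theorem 6.** *Specified Degree MST is W[1]-hard w.r.t. the vertex deletion distance to a disjoint union of paths, even on unweighted graphs. Consequently, for a nonempty subgraph-closed class $\mathcal C$, Specified and Bounded Degree MST are in FPT w.r.t. the deletion distance to $\mathcal C$ if $\mathcal C$ has bounded treedepth, and are W[1]-hard otherwise.*

None of our lower bounds relies on the Exponential Time Hypothesis, whose refutation was recently announced (see [12]). Table 1 summarizes the results on spanning trees.

| Parameter | Degree sets | Known from [2] | This paper |
|---|---|---|---|
| Treedepth | any recurrent family | FPT for upper bounds | FPT (Thm. 1) |
| Treedepth | any other family | W[1]-hard for two-element sets | not FPT under (H) (Thm. 1) |
| Vertex cover number | arbitrary | FPT if unweighted | W[1]-hard if weighted (Thm. 5) |
| Deletion distance | singletons | W[1]-hard for pathwidth 4 | W[1]-hard for paths (Thm. 6) |

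*Table 1. Overview of the results.*

**Paper Organization.** Section 2 fixes notation. Section 3 proves Theorems 3 and 1(a). Section 4 encodes linear systems by spanning trees and proves Theorem 6. Section 5 builds on this to prove Theorem 1(b), Corollary 2 and Theorem 4. Section 6 proves Theorem 5, and Section 7 concludes.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $[a,b]$ denotes an interval of integers. A *gap* of a set $D$ is a maximal interval that avoids $D$ and lies between two of its elements. Its *length* is its cardinality. For a vertex set $X$, $\delta(X)$ is the set of edges with exactly one endpoint in $X$. For vectors, $z\sqsubseteq u$ means that $z_iu_i\ge0$ and $|z_i|\le|u_i|$ for all $i$.

**Problem Definitions.** Degree sets are given as lists, and weights are integers in binary. A spanning tree is *feasible* if it satisfies all degree constraints. General Factor asks whether some spanning subgraph satisfies them. Every constraint family contains all singletons. A problem is in FPT if it can be solved in time $f(k)|I|^{O(1)}$, where $k$ is the parameter. All our lower bounds are reductions from Clique, which is W[1]-hard [5].

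**Graph Parameters.** An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which the endpoints of each edge of $G$ lie on a common root–leaf path. Its depth is the largest number of vertices on such a path. The *treedepth* of $G$ is the least possible depth, and an optimal forest can be computed in FPT time [17]. The *dual graph* of a matrix has the rows as vertices, two rows being adjacent if some column is non-zero in both. Its treedepth is the *dual treedepth* of the matrix.

**Recurrence.** Call $Q\ge m$ *good for $m$* if it has the property in the definition of recurrence. Rays may be repeated, so the property also applies to fewer than $m$ rays. If $Q$ is good for $m$, then so is every larger number, and $Q$ is good for every smaller $m$. A collection is *$g$-recurrent* if $g$ is a non-decreasing function and $g(m)$ is good for $m$, for all $m$. Every recurrent collection is $g$-recurrent for some $g$. Adding intervals preserves $g$-recurrence, because a ray of an interval contains every integer from $0$ to its length.

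The function $f$ in our running times is computable whenever $g$ is.

## 3 FPT by Treedepth

We first show that the difference of two solutions of an integer program with recurrent domains splits into short feasible moves. We then turn this into an algorithm and apply it to spanning trees.

### 3.1 Setup for the Algorithm

The following lemma supplies the examples from the introduction.

**Lemma 7.** *Let $p\ge1$ and let $h(\ell)=o(\ell)$. Suppose that every set of a collection has the form $(I\cap P)\setminus Z$, where $I$ is an interval, $P$ is a union of residue classes modulo $p$, and $Z$ contains at most $h(\ell)$ of any $\ell$ consecutive integers. Then the collection is recurrent.*

*Proof.* Given $m$, choose $\ell$ with $m^2h(mp\ell)<\ell$, and let $Q=mp\ell$. Consider a ray of length at least $Q$ that starts at $x$ in direction $\sigma$, and fix $j\in[m]$. The points $x+\sigma jp\theta$ with $\theta\in[\ell]$ lie in $I\cap P$ and among $Q$ consecutive integers. At most $h(Q)$ of them belong to $Z$. Hence $m$ rays and $m$ values of $j$ exclude fewer than $\ell$ values of $\theta$. For any remaining $\theta$, take $t=p\theta$. ∎

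For the rest of this section, $D_1,\dots,D_N$ are $g$-recurrent and $\mathbf D=D_1\times\dots\times D_N$. We write $g'(m)=g(2m)$.

**Lemma 8.** *Let $x,y\in\mathbf D$ and $S_i=\{s : x_i+s\in D_i\text{ and }y_i-s\in D_i\}$. Then $S_i$ contains $0$ and $y_i-x_i$, and the sets $S_1,\dots,S_N$ are $g'$-recurrent.*

*Proof.* The first claim is immediate. The ray of $S_i$ from $s$ in direction $\sigma$ is the intersection of two rays of $D_i$: the one from $x_i+s$ in direction $\sigma$, and the one from $y_i-s$ in direction $-\sigma$. Both are at least as long as their intersection. So given $m$ rays of length at least $g(2m)$, we can apply $g$-recurrence to the corresponding $2m$ rays. ∎

We use the sunflower lemma in the following form. It follows from the usual statement by padding each set with private elements to size $s+1$, which makes the sets distinct.

**Lemma 9** (Erdős and Rado [8])**.** *Let $r\ge2$. Every list of $(s+1)!\,r^{s+1}$ sets of size at most $s$ contains $r$ entries whose pairwise intersections all equal the same set.*

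### 3.2 Decomposing the Difference of Two Solutions

Fix $\Delta\ge1$. Let $B(0,g)=g(2)$. For $d\ge1$, let
$$\ell=B(d-1,g'),\qquad m=2\Delta\ell^2,\qquad K=g'(m),$$
$$K_1=(2\ell+1)^{4\ell}K,\qquad K_2=(2\ell+1)!\,K_1^{2\ell+1},\qquad B(d,g)=2\Delta^2\ell^3K_2 .$$
The number $B(d,g)$ depends on finitely many values of $g$ and is monotone in $g$.

**Lemma 10.** *Let $A$ have dual treedepth at most $d$ and $\|A\|_\infty\le\Delta$, and let $B=B(d,g)$. If $x,y\in\mathbf D$ and $Ax=Ay$, then $y-x$ is a sum of non-zero integer vectors $z$, each of which satisfies*
$$z\sqsubseteq y-x,\qquad Az=0,\qquad \|z\|_1\le B,\qquad x+z\in\mathbf D. \tag{1}$$

*Proof.* We call the summands *pieces* and write $u=y-x$. A *step* for $(x,y)$ is a non-zero vector $z$ that satisfies (1) and also $y-z\in\mathbf D$. We use two reductions.

First, if $A$ is block diagonal, we may treat each block separately and pad the pieces with zeros. This is valid because $\mathbf D$ is a product.

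Second, it suffices to find a step whenever $\|u\|_1>B$. Indeed, if $0<\|u\|_1\le B$, then $u$ itself is a piece. Otherwise we take a step $z$ as one piece and decompose the pair $(x,y-z)$ by induction on $\|u\|_1$, noting that $u-z\sqsubseteq u$.

We now proceed by induction on $d$, for all $g$ simultaneously.

*Base Case.* If $d=0$, there are no rows, and we may assume that $N=1$. Suppose that $|u|>g(2)$. The ray from $x$ towards $y$ and the ray from $y$ towards $x$ both have length at least $|u|$. They therefore share an element $t$ with $1\le t\le g(2)$, and $t\cdot\operatorname{sign}(u)$ is a step.

*Inductive Case.* Let $d\ge1$, and append a zero row if $A$ has no rows. The trees of an elimination forest of the dual graph split $A$ into diagonal blocks, with zero columns assigned arbitrarily. We may thus assume that there is a single tree. Let $a$ be its root row, and let $A'$ consist of the other rows. Then $A'$ has dual treedepth at most $d-1$.

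Suppose that $\|u\|_1>B$, and define the sets $S_i$ as in Lemma 8. We apply the induction hypothesis to $A'$, the domains $S_i$, and the points $0$ and $u$. It expresses $u$ as a sum of non-zero pieces $z$ with
$$z\sqsubseteq u,\qquad A'z=0,\qquad\|z\|_1\le\ell,\qquad z_i\in S_i\text{ for all }i .$$
If some piece has $a\cdot z=0$, it is a step. So assume that $1\le|a\cdot z|\le\Delta\ell$ for all pieces.

*Finding a sunflower.* There are more than $B/\ell$ pieces, and their values $a\cdot z$ sum to $a\cdot u=0$. Hence each sign is taken by at least a $1/(\Delta\ell+1)\ge1/(2\Delta\ell)$ fraction of the pieces. Each sign allows only $\Delta\ell$ values. We therefore find $p,q\in[\Delta\ell]$, $K_2$ pieces $z^{j,+}$ of value $p$, and $K_2$ pieces $z^{j,-}$ of value $-q$, where $j\in[K_2]$.

Let $X_j$ be the union of the supports of $z^{j,+}$ and $z^{j,-}$, so $|X_j|\le2\ell$. By Lemma 9, there are $K_1$ indices whose sets $X_j$ pairwise intersect in the same set $C$. A pair $(z^{j,+},z^{j,-})$ has at most $(2\ell+1)^{4\ell}$ possible restrictions to $C$. Thus there is a set $J$ of $K$ of these indices on which the restriction is the same. For $i\in C$, the number
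$$c_i=q\,z_i^{j,+}+p\,z_i^{j,-}$$
does not depend on $j\in J$.

*Choosing the number of petals.* Let $i\in C$. For every $j\in J$, at least one of $z^{j,+}_i$ and $z^{j,-}_i$ is non-zero, and all non-zero entries in coordinate $i$ have the sign of $u_i$. This has two consequences:

- $c_i$ has the sign of $u_i$, and $1\le|c_i|\le 2\Delta\ell^2=m$;
- $|u_i|\ge K$, so the ray of $S_i$ from $0$ towards $u_i$ has length at least $K=g'(m)$.

There are $|C|\le2\ell\le m$ such rays. By Lemma 8, there is a $t\ge1$ with $mt\le K$ and $tc_i\in S_i$ for all $i\in C$. If $C$ is empty, we take $t=1$.

Since $t(p+q)\le mt\le K$, we can choose disjoint sets $J^+,J^-\subseteq J$ of sizes $tq$ and $tp$. Let
$$z=\sum_{j\in J^+}z^{j,+}+\sum_{j\in J^-}z^{j,-}.$$
This is a sum of between one and $K$ of the pieces. Hence $z\ne0$, $z\sqsubseteq u$, $A'z=0$ and $\|z\|_1\le K\ell\le B$. Moreover, $a\cdot z=tqp-tpq=0$.

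It remains to check the domains. For $i\in C$, we have $z_i=tc_i\in S_i$. A coordinate $i\notin C$ lies in $X_j$ for at most one $j\in J$, and each index contributes at most one piece to $z$. So $z_i$ is zero or an entry of a single piece, and again $z_i\in S_i$. By the definition of $S_i$, both $x+z$ and $y-z$ lie in $\mathbf D$. Thus $z$ is a step. ∎

### 3.3 Solving the Integer Program

Let $A$, $d$, $\Delta$ and $B$ be as in Lemma 10. A point $x\in\mathbf D$ with $Ax=b$ is *feasible*. In this subsection, it is enough to know $g$, the binary encodings of $\min D_i$ and $\max D_i$, and a membership test for each $D_i$. Theorem 3 therefore also applies to domains of exponential size.

**Lemma 11.** *Given a feasible $x$, an integer $\lambda\ge1$ and an elimination forest of depth $d$ for the dual graph, we can minimize $w\cdot z$ over the integer vectors with $Az=0$, $\|z\|_1\le B$ and $x+\lambda z\in\mathbf D$ in time $(2\Delta B+1)^{d+O(1)}|I|^{O(1)}$.*

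*Proof.* The support of a non-zero column lies on a root–leaf path. Assign the column to the deepest row of its support. Order the columns by a depth-first traversal of the forest, with zero columns last.

All non-zero entries of a row lie in the contiguous segment of columns assigned to its subtree. Consider a boundary between two consecutive columns. The rows with non-zero entries on both sides have intersecting segments, so they lie on one root–leaf path. There are at most $d$ of them.

We choose the entries of $z$ in this order by dynamic programming. A state records the norm used so far and the partial sums of these at most $d$ rows, each of which lies in $[-\Delta B,\Delta B]$. At the last non-zero entry of a row, we require its sum to be zero. ∎

As in [6], it suffices to try a logarithmic number of step lengths. We perturb them slightly to avoid holes. Let $Q=g(B)$, let $U=\max_i(\max D_i-\min D_i)$, and let
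$$\Lambda=\{2^h+j : h\in\mathbb N_0,\ 2^h\le U,\ 0\le j<Q\}.$$

**Lemma 12.** *Let $x$ be feasible, let $y$ be optimal, and suppose that $\Phi=w\cdot(x-y)>0$. Then there are $\lambda\in\Lambda$ and an integer vector $z$ with $Az=0$, $\|z\|_1\le B$, $x+\lambda z\in\mathbf D$ and $-\lambda\,w\cdot z\ge\Phi/(4QN)$.*

*Proof.* By Lemma 10 and Carathéodory's theorem, $y-x$ is a non-negative real combination of at most $N$ pieces. One term $\mu z$ of this combination satisfies $-\mu\,w\cdot z\ge\Phi/N$. Since all pieces agree in sign with $y-x$, we have $\mu|z_i|\le|y_i-x_i|$ for all $i$. In particular, $\mu\le U$. If $\mu\le4Q$, we take $\lambda=1$.

Suppose that $\mu>4Q$. Call an integer $\lambda\ge0$ *admissible* if $x+\lambda z\in\mathbf D$, and consider an admissible $\lambda\le\mu-Q$. For each $i$ in the support of $z$, the ray of $D_i$ from $x_i+\lambda z_i$ towards $y_i$ has length at least $(\mu-\lambda)|z_i|\ge Q$. There are at most $B$ such rays, and $|z_i|\le B$. By recurrence, $\lambda+t$ is admissible for some $t\in[Q]$.

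Let $2^h$ be the largest power of two that is at most $\mu-Q$. Then $2^h>\mu/4$. Starting from $0$ and repeating the above, we reach an admissible $\lambda$ with $2^h\le\lambda<2^h+Q$. It satisfies $-\lambda\,w\cdot z\ge\Phi/(4N)$. ∎

*Proof of Theorem 3.* We compute an elimination forest of the dual graph. Given a feasible point, we apply Lemma 11 for each $\lambda\in\Lambda$ and move to the best point found. We repeat this until there is no improvement. By Lemma 12, each round multiplies the excess over the optimum by at most $1-1/(4QN)$. The excess is an integer and is initially at most $\|w\|_1U$. Hence we reach an optimum after $O(QN\log(2+\|w\|_1U))$ rounds.

To find a first feasible point, choose any $x^0\in\mathbf D$ and let $\rho=b-Ax^0$. Add to each row $j$ a new variable with coefficient $\operatorname{sign}(\rho_j)$ and domain $[0,|\rho_j|]$. This preserves $g$-recurrence and the dual graph, and $x^0$ extends to a feasible point of the new program. We minimize the sum of the new variables as above. The minimum is zero exactly when the original program is feasible.

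Finally, if the domains are given as lists, the algorithm does not need to know $g$. It uses the least function $g_0\le g$ for which the given domains are $g_0$-recurrent, and computes its values on demand. To test whether $Q$ is good for $m$, it collects the at most $2^{Q+1}$ distinct sets $R\cap[0,Q]$, over all rays $R$ of length at least $Q$, and checks all $m$-tuples of them. Since $B$ is monotone in $g$, the running time remains of the claimed form. ∎

### 3.4 ILP Formulation

It remains to express spanning trees by a program of bounded dual treedepth. Such a program was given in [2] using partitions and their ranks. We give a shorter one based on cuts.

We may assume that $G$ is connected and has $n\ge2$ vertices. Fix an elimination tree of depth $k$ with root $r$. Let $\mathrm{anc}(v)$ be the set of proper ancestors of $v$, and let $\mathrm{anc}[v]=\mathrm{anc}(v)\cup\{v\}$. Let $\mathrm{desc}[v]$ be the vertex set of the subtree at $v$. As in [2], $O(v)$ denotes the set of edges between $v$ and $\mathrm{anc}(v)$. Let $E_v$ be the union of the sets $O(v')$ over all $v'\in\mathrm{desc}[v]$.

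**Variables.** We use

- $x_e\in\{0,1\}$ for each edge $e$;
- $q_v\in D(v)$ for each vertex $v$;
- $y_{v,Y}\in\{0,1\}$ for each $v\ne r$ and each $Y\subseteq\mathrm{anc}(v)$.

Intuitively, $y_{v,Y}=1$ promises that every cut which splits the ancestors according to $Y$ is crossed by a selected edge of $E_v$. For $Y\subseteq\mathrm{anc}[v]$, we abbreviate
$$c(v,Y)=\sum_{e\in O(v)\cap\delta(Y)}x_e+\sum_{v'\text{ child of }v}y_{v',Y}.$$

**Constraints.** We minimize the total weight of the selected edges subject to
$$y_{v,Y\setminus\{v\}}\le c(v,Y)\qquad(v\ne r,\ Y\subseteq\mathrm{anc}[v]),\tag{2}$$
$$c(v,\{v\})\ge1\qquad(v\ne r),\tag{3}$$
$$\sum_{e\in\delta(\{v\})}x_e=q_v\qquad(v\in V(G)),\tag{4}$$
$$\sum_{e\in E(G)}x_e=n-1.\tag{5}$$

**Lemma 13.** *Let $x$ be the incidence vector of $F\subseteq E(G)$. Then (2) and (3) hold for some $y$ if and only if $(V(G),F)$ is connected.*

*Proof.* For $Y\subseteq\mathrm{anc}[v]$, let
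$$\kappa(v,Y)=\min\{|F\cap E_v\cap\delta(X)| : X\subseteq V(G),\ X\cap\mathrm{anc}[v]=Y\}.$$
For $Y\subseteq\mathrm{anc}(v)$, let $\kappa^-(v,Y)=\min\{\kappa(v,Y),\kappa(v,Y\cup\{v\})\}$. For a child $v'$ of $v$, the edges of $E_{v'}$ have their endpoints in $\mathrm{anc}[v]\cup\mathrm{desc}[v']$. The subtrees of distinct children are disjoint, so
$$\kappa(v,Y)=|F\cap O(v)\cap\delta(Y)|+\sum_{v'\text{ child of }v}\kappa^-(v',Y).\tag{6}$$

Suppose that (2) and (3) hold. Induction from the leaves, using (2) and (6), gives $c(v,Y)\le\kappa(v,Y)$ and $y_{v,Y}\le\kappa^-(v,Y)$. Let $X$ be a nonempty vertex set avoiding $r$, and let $v\in X$ have minimum depth. Then $X\cap\mathrm{anc}[v]=\{v\}$, and so $|F\cap\delta(X)|\ge\kappa(v,\{v\})\ge1$ by (3). Hence $F$ is connected.

Conversely, suppose that $F$ is connected, and set $y_{v,Y}=\min\{1,\kappa^-(v,Y)\}$. By (6), we have $c(v,Y)\ge\min\{1,\kappa(v,Y)\}$, which implies (2). If $v\ne r$ and $X\cap\mathrm{anc}[v]=\{v\}$, then $E_v\cap\delta(X)=\delta(X\cap\mathrm{desc}[v])$. This cut is non-trivial and therefore meets $F$. Thus $\kappa(v,\{v\})\ge1$, which implies (3). ∎

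*Proof of Theorem 1(a).* By Lemma 13, the vectors $x$ in solutions of (2)–(5) are exactly the feasible spanning trees. We turn the inequalities into equations using slack variables with domain $[0,2n]$. All coefficients lie in $\{-1,0,1\}$, and every domain is an interval or a member of $\mathcal D$.

Each vertex $v$ indexes at most $2^k+2$ rows. In the elimination tree, replace $v$ by a path formed by these rows, and put row (5) above the root. A variable $x_e$ with $e\in O(v)$ occurs only in (5) and in rows of $v$ and of one ancestor. A variable $y_{v,Y}$ occurs only in rows of $v$ and of its parent. Every other variable occurs in one row. We have thus constructed an elimination tree of the dual graph, of depth at most $k(2^k+2)+1$, and Theorem 3 applies. ∎

## 4 W-Hardness for Specified Degree MST

A *binary system* consists of a matrix $A=(a_{ji})\in\mathbb Z^{M\times N}$, finite sets $W_1,\dots,W_M$, and an integer $\tau$. A *solution* is a vector $\xi\in\{0,1\}^N$ with $(A\xi)_j\in W_j$ for all $j$. We require that $\sum_j(A\xi)_j=\tau$ for every solution. Zero columns are always discarded.

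We encode such a system by a spanning tree instance. The forced root and the use of a complementary target vertex follow [2]. A plain path takes the place of the gadget from [4] that is used there.

**Computing the reduction.** Create *hubs* $h_0,h_1,\dots,h_M$. Give variable $i$ a sequence of $L_i=\sum_j|a_{ji}|$ *slots*, of which $|a_{ji}|$ belong to row $j$. Each slot has an *on-hub* and an *off-hub*. These are $h_j$ and $h_0$ if $a_{ji}>0$, and $h_0$ and $h_j$ if $a_{ji}<0$. Let
$$n_j=\sum_i\max\{0,-a_{ji}\}\quad(j\in[M]),\qquad n_0=\sum_iL_i-\sum_{j\in[M]}n_j-\tau .$$
Suppose that each slot of variable $i$ uses its on-hub when $\xi_i=1$ and its off-hub when $\xi_i=0$. Then $h_j$ is used $(A\xi)_j+n_j$ times for $j\in[M]$. If $\xi$ is a solution, $h_0$ is used $n_0$ times.

Add a root $r$ adjacent to all hubs. For each variable, writing $L=L_i$, add a path
$$\ell_0,\ v_1^+,v_1^\circ,v_1^-,\ \ell_1,\ v_2^+,v_2^\circ,v_2^-,\ \ell_2,\ \dots,\ v_L^+,v_L^\circ,v_L^-,\ \ell_L .$$
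Join $v_s^+$ to the on-hub of slot $s$ and $v_s^-$ to its off-hub. Join $\ell_0$ and $\ell_L$ to $h_0$. The vertices $\ell_s$ receive the set $\{1\}$, and the other path vertices receive $\{2\}$. Finally, set
$$D(r)=\{M+1\},\qquad D(h_0)=\{n_0+N+1\},\qquad D(h_j)=W_j+n_j+1\quad(j\in[M]).$$

**Lemma 14.** *This instance has a feasible spanning tree if and only if the system has a solution.*

*Proof.* Let $T$ be a feasible tree. It contains all edges at $r$ and both edges at each $v_s^\circ$. Hence each of $v_s^+$ and $v_s^-$ has exactly one further edge in $T$. These two edges cannot both lead to hubs, as this would close a cycle through $r$. They cannot lead to $\ell_{s-1}$ and $\ell_s$ either, as these are leaves and the five vertices would form a component. So each slot is in one of two states:

- *on*: it uses the edge to its on-hub and the edge $v_s^-\ell_s$;
- *off*: it uses the edge to its off-hub and the edge $\ell_{s-1}v_s^+$.

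For $0<s<L$, the vertex $\ell_s$ has degree one. Therefore slot $s$ is on exactly when slot $s+1$ is not off, and all slots of a variable are in the same state. Set $\xi_i=1$ if they are on, and $\xi_i=0$ otherwise. Then $\deg_T(h_j)=(A\xi)_j+n_j+1$ for $j\in[M]$, so $\xi$ is a solution.

Conversely, let $\xi$ be a solution. Select all edges at $r$ and at the vertices $v_s^\circ$, and put the slots into the states given by $\xi$. For each variable, also select $\ell_0h_0$ if it is on and $\ell_Lh_0$ if it is off. The result consists of the star at $r$ and of disjoint paths that hang from the hubs and cover all remaining vertices. It is thus a spanning tree, and the counts above show that it is feasible. ∎

**Lemma 15.** *Given a graph $\Gamma$ on $[n]$, where $n\ge3$, and $2\le k\le n$, we can construct in polynomial time a binary system that has a solution if and only if $\Gamma$ has a $k$-clique. It has at most $2k^2$ rows, all sets $W_j$ are singletons, and every column has $\ell_1$-norm at most $n^2$.*

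*Proof.* We use variables $\xi_{i,v}$ for $i\in[k]$ and $v\in[n]$. We also use variables $\eta_{i,j,v,v'}$ for $i<j$ and ordered pairs $(v,v')$ of adjacent vertices. For each $i$, we require $\sum_v\xi_{i,v}=1$. For each $i<j$, we require
$$\sum_{v,v'}\eta_{i,j,v,v'}=1,\qquad\sum_{v,v'}v\,\eta_{i,j,v,v'}-\sum_vv\,\xi_{i,v}=0,\qquad\sum_{v,v'}v'\eta_{i,j,v,v'}-\sum_vv\,\xi_{j,v}=0.$$
The solutions correspond to $k$-tuples of pairwise adjacent vertices. There are $k+3\binom k2\le2k^2$ rows, and $\tau=k+\binom k2$. Each column has norm at most $\max\{1+(k-1)n,\ 1+2n\}\le n^2$. ∎

*Proof of Theorem 6.* Apply Lemma 14 to the system of Lemma 15. All degree sets are singletons. Deleting the root and the hubs, at most $2k^2+2$ vertices in total, leaves disjoint paths. This proves the first statement.

Hardness carries over to Bounded Degree MST on the same graph. If the specified degrees do not sum to $2|V(G)|-2$, the instance is negative. Otherwise they can be read as upper bounds.

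If $\mathcal C$ has bounded treedepth, then the treedepth of $G$ exceeds its deletion distance to $\mathcal C$ by at most a constant, and Theorem 1(a) applies. Otherwise the members of $\mathcal C$ contain arbitrarily long paths, since depth-first search forests are elimination forests. Being closed under subgraphs, $\mathcal C$ then contains every disjoint union of paths. ∎

## 5 W-Hardness for Non-Recurrent Constraints

The graph from Section 4 has large treedepth because large coefficients produce long paths. We now show that any failure of recurrence can simulate large coefficients by small ones.

**Definition 16.** A *switch* in $\mathcal D$ of *size* $u\ge1$ and *complexity* $c$ is a list of at most $c$ triples $(W,p,e)$, where $p\in[c]$, $e\in[0,c]$, $W\in\mathcal D$ and $W\subseteq[0,pu+e]$, with the following property. An integer $x\in[0,u]$ belongs to $\{0,u\}$ if and only if there is a $\beta\in\{0,1\}$ such that every triple satisfies
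$$px+e\beta\in W\qquad\text{and}\qquad p(u-x)+e(1-\beta)\in W.\tag{7}$$

**Lemma 17.** *If the constraint family $\mathcal D$ is not recurrent, then for some $c$ it has switches of complexity $c$ of infinitely many sizes. If, in addition, the gaps in $\mathcal D$ have bounded length, then it has such switches of all sizes.*

*Proof.* If the gaps are unbounded, the closure properties give $\{0,u\}\in\mathcal D$ for infinitely many $u$. The single triple $(\{0,u\},1,0)$ is then a switch of size $u$.

Now suppose that consecutive elements of members of $\mathcal D$ differ by at most $\gamma$. Fix an $m$ for which no number is good, and let $u\ge1$. Since $mu$ is not good for $m$, there are rays $R_1,\dots,R_m$ of length at least $mu$ such that
$$\text{for every }t\in[u]\text{ there are }i,p\in[m]\text{ with }pt\notin R_i.\tag{8}$$
For each $i,p\in[m]$, choose $e\in[0,\gamma-1]$ such that $L=pu+e$ belongs to $R_i$. Either $R_i\cap[0,L]$ or its mirror image $L-(R_i\cap[0,L])$ is a truncated translate of a member of $\mathcal D$. Let $W\in\mathcal D$ be this set, and add the triple $(W,p,e)$ to the list. The two expressions in (7) sum to $L$. In both cases, (7) therefore says that both expressions belong to $R_i$.

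Since $0,L\in R_i$, the pairs $(x,\beta)=(0,0)$ and $(u,1)$ satisfy all conditions. Conversely, let $(x,\beta)$ satisfy them. If $\beta=0$, then $px\in R_i$ for all $i$ and $p$, so $x=0$ by (8). If $\beta=1$, then $p(u-x)\in R_i$ for all $i$ and $p$, so $x=u$. The list is thus a switch of size $u$ and complexity $\max\{m^2,\gamma\}$. ∎

**Computing the reduction.** Take the system of Lemma 15 and a switch of size $u\ge n^2$ and complexity $c$. We replace each variable $\xi$ by binary *copies* $\xi^1,\dots,\xi^u$ and a binary variable $\beta_\xi$. For each triple $(W,p,e)$, we add two *local rows*:
$$p\sum_s\xi^s+e\beta_\xi\in W,\qquad\quad -p\sum_s\xi^s-e\beta_\xi\in W-(pu+e).$$
In the original rows, we replace each term $a\xi$ by $\operatorname{sign}(a)$ times a sum of $|a|$ copies. We use distinct copies for distinct rows, which is possible because the column of $\xi$ has norm at most $u$. The values of the local rows cancel in pairs, so $\tau$ is unchanged.

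**Lemma 18.** *The new system has a solution if and only if $\Gamma$ has a $k$-clique. The construction of Section 4 turns it, in time polynomial in $n$, $u$ and $c$, into an unweighted instance of $\mathcal D$-MST of treedepth $O(k^2+c^2)$.*

*Proof.* The local rows of $\xi$ express (7) for $x=\sum_s\xi^s$. They can therefore be satisfied exactly when all copies of $\xi$ are equal. In that case, the original rows have their original values. This proves the first claim.

Every degree set in the graph is a singleton or a translate of a set $W$ from the switch, so it belongs to $\mathcal D$. Every column now has norm at most $2c^2+1$, so every path has at most $8c^2+5$ vertices.

Delete $r$, $h_0$ and the at most $2k^2$ hubs of the original rows. Each remaining component belongs to a single original variable and contains at most $2c$ hubs. Deleting these leaves only the paths. Hence the treedepth is at most $(2k^2+2)+2c+(8c^2+5)$. ∎

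*Proof of Theorem 1(b).* Suppose that unweighted $\mathcal D$-MST is in FPT. By Lemma 17, there are switches of a fixed complexity for infinitely many sizes $u$. For each such $u$, let $n=\lfloor\sqrt u\rfloor$, and hard-wire the switch into the reduction of Lemma 18.

Together with the assumed algorithm, this gives circuits of size $f(k)n^{c'}$ for $k$-Clique on $n$ vertices whenever $n\ge\max\{k,3\}$. Here $c'$ does not depend on $k$. For every $k$, we thus have circuits of size $n^{c'+1}$ for infinitely many $n$, contradicting (H). ∎

If switches of fixed complexity and of size at least $n^2$ can be listed, with sizes written in unary, in time polynomial in $n$, then Lemma 18 is an ordinary parameterized reduction. This is what happens in Corollary 2.

*Proof of Corollary 2.* Let $P$ be the periodic set that agrees with $S$ on all large integers, and let $p$ be its period. If $S\subseteq P$, then Lemma 7 applies with a constant $h$, and the problem is in FPT by Theorem 1(a).

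Otherwise, let $s$ be the largest element of $S\setminus P$, and let $R=\{t\ge0 : s+t\in S\}$. No positive multiple of $p$ lies in $R$. Given $u$, choose the least $e\ge0$ with $L=pu+e\in R$. This $e$ is bounded by a constant that depends only on $S$. Let $W=R\cap[0,L]$. As in Lemma 17, the triple $(W,p,e)$ is a switch of size $u$. We use it with $u=n^2$ in Lemma 18.

The only vertices without a specified degree are then the hubs of the local rows. Each has the set $W+1$ and exactly $L$ neighbors other than $r$. Attach $s-1$ pendant vertices of specified degree one to each such hub, and require its degree to lie in $S$ instead. This gives an equivalent instance and increases the treedepth by at most one. ∎

*Proof of Theorem 4.* If no gap is longer than one, the problem is polynomial by the theorem of Cornuéjols [3]. If $\mathcal D$ is recurrent, we apply Theorem 3 to the rows (4) alone, whose dual graph is $G$.

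In the remaining case, $\mathcal D$ is not recurrent and contains $\{0,\gamma\}$ for some $\gamma\ge3$. We encode the system of Lemma 18 using the hubs and slots of Section 4, with no root. Set $D(h_0)=\{n_0\}$ and $D(h_j)=W_j+n_j$ for $j\in[M]$. Add $\gamma-3$ *extra* vertices, each with the set $\{\sum_iL_i\}$.

For each variable, take a cycle $v_1^+,v_1^-,\dots,v_L^+,v_L^-$ with $L=L_i$, and subdivide each of its edges by a vertex with the set $\{1\}$. For $L=1$, this yields a 4-cycle. Join $v_s^+$ to its on-hub and $v_s^-$ to its off-hub, join both to all extra vertices, and give both the set $\{0,\gamma\}$.

These vertices have degree $\gamma$ in the graph, so each selects all of its edges or none. The subdividing vertices force one of two states: exactly the vertices $v_s^+$ of the variable select their edges, or exactly the vertices $v_s^-$ do. In either state, the variable contributes $L_i$ to each extra vertex. The counts from Section 4 now show that a factor exists if and only if the system has a solution. As in Lemma 18, the treedepth is $O(k^2+c^2+\gamma)$. The proof of Theorem 1(b) then applies unchanged. ∎

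## 6 W-Hardness by Vertex Cover Number

Let $\Gamma$ be a graph on $[n]$ and let $k\ge2$. We label each vertex $v$ by $s(v)=v+(2n+1)v^2$. This is a standard Sidon-type labeling (cf. [9]): the sum $s(v)+s(v')$ determines $v+v'$ and $v^2+v'^2$, and hence the unordered pair $v,v'$. Let $\Sigma$ be the set of labels, and let
$$q=k-1,\qquad N=s(n),\qquad L=2qN^2 .$$

**Computing the reduction.** Create hubs $a_i$ and $b_i$ for $i\in[k]$, and hubs $h_{ij}=h_{ji}$ for $i\ne j$. Join a root to all hubs by edges of weight zero, and specify its degree so that all these edges are forced. All other vertices are *clients* with the set $\{1\}$:

- For each $i$, there are $L$ *balancing clients*. Each is joined to $a_i$ with weight $1$ and to $b_i$ with weight $0$.
- For each ordered pair $i\ne j$ and each $t\in[N]$, there is an *$(i,j)$-client*. It is joined to $b_i$ with weight $0$ and to $h_{ij}$ with weight $4t-2$.

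A feasible tree assigns each client to one of its two hubs, and every such assignment gives a spanning tree. The *load* of a hub is the number of clients assigned to it, that is, its degree minus one. We choose the degree sets so that the admissible loads are as follows:

| Hub | Admissible loads |
|---|---|
| $a_i$ | $L-2qs^2$ for $s\in\Sigma$ |
| $b_i$ | $qN+2qs^2-qs$ for $s\in\Sigma$ |
| $h_{ij}$ | $s(v)+s(v')$ for $vv'\in E(\Gamma)$ |

Assigning $x$ of the $(i,j)$-clients to $h_{ij}$ costs at least $\sum_{t=1}^x(4t-2)=2x^2$. Equality holds for the first $x$ clients.

**Lemma 19.** *If $\Gamma$ has a $k$-clique, then there is a feasible tree of weight $kL$.*

*Proof.* Let $s_1,\dots,s_k$ be the labels of the clique. For each $i$, assign $2qs_i^2$ balancing clients to $b_i$ and the others to $a_i$. For each $j\ne i$, assign the first $s_i$ of the $(i,j)$-clients to $h_{ij}$ and the others to $b_i$.

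The loads of $a_i$, $b_i$ and $h_{ij}$ are $L-2qs_i^2$, $2qs_i^2+q(N-s_i)$ and $s_i+s_j$, and all are admissible. The clients adjacent to $b_i$ cost $L-2qs_i^2+q\cdot2s_i^2=L$ in total. ∎

**Lemma 20.** *If there is a feasible tree of weight at most $kL$, then $\Gamma$ has a $k$-clique.*

*Proof.* Fix $i$. Let $s,s'\in\Sigma$ be such that $a_i$ has load $L-2qs^2$ and $b_i$ has load $qN+2qs'^2-qs'$. Let $x_{ij}$ be the number of $(i,j)$-clients assigned to $h_{ij}$, and let $\mu\ge0$ be the mean of these $q$ numbers. Counting the clients at $b_i$ shows that its load is $2qs^2+qN-q\mu$. Therefore
$$\mu=s'+2(s^2-s'^2).$$
If $s<s'$, then $\mu\le s'-2(s+s')<0$, which is impossible. If $s=s'$, then $\mu=s$. If $s>s'$, then $\mu\ge s'+2(s+s')>s$. So $\mu\ge s$ in all cases.

The clients adjacent to $b_i$ cost at least
$$L-2qs^2+2\sum_{j\ne i}x_{ij}^2\;=\;L+2q(\mu^2-s^2)+2\sum_{j\ne i}(x_{ij}-\mu)^2\;\ge\;L .$$
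The total weight is at most $kL$, so equality holds for every $i$. Hence, for each $i$, there is a vertex $v_i$ with $x_{ij}=s(v_i)$ for all $j\ne i$. The load of $h_{ij}$ is then $s(v_i)+s(v_j)$. It is admissible only if $v_iv_j$ is an edge of $\Gamma$, so $v_1,\dots,v_k$ form a clique. ∎

*Proof of Theorem 5.* Correctness follows from Lemmas 19 and 20. The instance has size polynomial in $n$ and $k$, and its weights lie in $[0,4N]$. The $2k+\binom k2$ hubs form a vertex cover. ∎

Deleting the root leaves a weighted bipartite General Factor instance in which one side is small and every vertex on the other side has the set $\{1\}$. This is the weighted version of the problem solved in [10], which is therefore W[1]-hard as well.

## 7 Concluding Remarks

Although Theorem 1(b) is conditional, recurrence is unconditionally necessary for the decomposition in Lemma 10. Write the conditions (7) of a switch as equations, using one new variable with domain $W$ per condition. This gives a program with at most $2c$ rows and coefficients at most $c$, in which $x$ can move from $0$ to $u$ only in a single jump. Hence a constraint family, together with the intervals, admits bounded decompositions for all $d$ and $\Delta$ exactly when it is recurrent.

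The algorithm also reaches beyond trees. Give the variables $y$ the domain $[0,\lambda]$, replace $1$ by $\lambda$ in (3), and drop (5). The proof of Lemma 13, truncating at $\lambda$ instead of $1$, shows that the program then describes the $\lambda$-edge-connected spanning subgraphs. A cheapest such subgraph with recurrent degree constraints can therefore be found in FPT time w.r.t. treedepth.

Two questions remain. First, our bound $B(d,g)$ grows as a tower in $d$, and we do not know whether this is necessary for natural families, such as intervals with one forbidden value. Second, Theorem 5 uses degree sets with many long gaps. It would be interesting to classify the families for which the weighted problem is tractable w.r.t. the vertex cover number.

## References

1. N. Bojikian, A. Firbas, R. Ganian, H. P. Hoang, K. Szilágyi. Fine-grained complexity of computing degree-constrained spanning trees. ICALP 2026. arXiv:2503.15226.
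2. N. Bojikian, A. Firbas, R. Ganian, H. P. Hoang, K. Szilágyi. Not all degree constraints are created equal when computing spanning trees. arXiv:2608.25530, 2026.
3. G. Cornuéjols. General factors of graphs. *J. Combin. Theory Ser. B* 45, 1988.
4. M. Cygan, S. Kratsch, J. Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. *J. ACM* 65, 2018.
5. R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141, 1995.
6. F. Eisenbrand, C. Hunkenschröder, K.-M. Klein. Faster algorithms for integer programs with block structure. ICALP 2018.
7. F. Eisenbrand, C. Hunkenschröder, K.-M. Klein, M. Koutecký, A. Levin, S. Onn. An algorithmic theory of integer programming. arXiv:1904.01361, 2019.
8. P. Erdős, R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.
9. P. Erdős, P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* 16, 1941.
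10. G. Gutin, E. J. Kim, A. Soleimanfallah, S. Szeider, A. Yeo. Parameterized complexity results for general factors in bipartite graphs with an application to constraint programming. *Algorithmica* 64, 2012.
11. D. Knop, M. Pilipczuk, M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. *ACM Trans. Comput. Theory* 12, 2020.
12. T. Koana, S. Kumabe. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657, 2026.
13. M. Koutecký, A. Lassota, K. Ligthart. 4-block integer programming is in FPT. arXiv:2609.26746, 2026.
14. M. Koutecký, A. Levin, S. Onn. A parameterized strongly polynomial algorithm for block structured integer programs. ICALP 2018.
15. K. Ligthart. Value functions of separable convex integer programs are periodically convex. arXiv:2606.30330, 2026.
16. D. Marx, G. S. Sankar, P. Schepper. Anti-Factor is FPT parameterized by treewidth and list size (but counting is hard). IPEC 2022.
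17. F. Reidl, P. Rossmanith, F. Sánchez Villaamil, S. Sikdar. A faster parameterized algorithm for treedepth. ICALP 2014.
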